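\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\one}{\mathbf 1}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\forc}{\mathrel{\mathsf{forc}}}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\begin{document}

\title{Definable minimal collapse functions\\ from clubs and a diamond sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kanovei and Lyubetsky: for a given
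$n\ge2$, there is a generic extension $L[a]$ in which the real $a$ is a lightface
$\varPi^1_n$ singleton and codes a minimal collapse of $\omega_1^L$, while all
$\varSigma^1_n$ subsets of $\omega$ are constructible. The forcing is defined
explicitly, by a requirement on the successor sets of a tree. One pressing-down
argument yields both the minimality and the uniqueness of the generic collapse.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

By Shoenfield's absoluteness theorem, a nonconstructible subset of $\omega$ is
neither $\varSigma^1_2$ nor $\varPi^1_2$. Jensen and Solovay \cite{JS} showed that
this bound is sharp by forcing a nonconstructible $\varPi^1_2$ singleton, and Jensen
\cite{Jen} obtained such a singleton of minimal $L$-degree. Kanovei \cite{Kan} moved
Jensen's result to an arbitrary projective level $n$, keeping all $\varSigma^1_n$
subsets of $\omega$ constructible.

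There is a parallel line of results on collapses. Prikry found an extension of $L$
which is minimal among those making $\omega_1^L$ countable (see
\cite[Section 1]{Abr}). Abraham \cite{Abr} proved that such an extension can be
generated by a $\varPi^1_2$ singleton. His result is the case $n=2$ of the following
theorem, which is the main result of \cite{KL}.

\begin{theorem}[Kanovei and Lyubetsky]\label{main}
Let $n\ge2$. There is a real $a\in\omega^\omega$, generic over $L$, such that the
following hold in $L[a]$:
\begin{enumerate}
\item[\rm(i)] $\omega_1^{L[a]}=\omega_2^L$;
\item[\rm(ii)] $a\in L[b]$ for every cofinal map $b:\omega\to\omega_1^L$ in $L[a]$;
\item[\rm(iii)] $\{a\}$ is a lightface $\varPi^1_n$ set;
\item[\rm(iv)] all $\varSigma^1_n$ subsets of $\omega$ belong to $L$.
\end{enumerate}
\end{theorem}

The proofs in \cite{Abr,KL} follow Jensen's method. In \cite{KL} the forcing is
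built in $\omega_2$ layers. Each layer has to seal $\aleph_1$ dense sets and
diagonalize against $\aleph_1$ continuous maps, and the sequence of layers has to
be generic for definable sets of such sequences. This calls for uncountable
iterations of trees, a dichotomy theorem for families of maps, weak coverings,
blocking sequences, and a condensation argument for the chain condition.

We prove Theorem~\ref{main} with a different forcing, which needs none of these
tools. Whether a tree is a condition depends only on its individual successor sets,
so fusion is automatic. The successor sets are chosen so that a fixed
$\diamondsuit$-sequence, read along a sufficiently thin club, converts \emph{any}
cofinal $\omega$-sequence of the extension into the generic one. This gives (ii)
at once, and it also gives the uniqueness needed for (iii).

Several ingredients are borrowed. Wide trees and the plan of the proof of (iv)
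come from \cite{KL}: one approximates the forcing by the homogeneous forcing of all
wide trees, through an auxiliary relation which starts from Shoenfield's tree. That
plan goes back to Harrington \cite{Har} and Kanovei \cite{Kan}. The coding of the
generic sequence by a real is also taken from \cite{KL}. Trees with a prescribed
splitting criterion are studied by Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC},
and Judah and Shelah \cite{JuSh} obtain minimality by using different notions of
largeness at different nodes. The device of constraining an object only at those
levels of $L$ which do not yet contain it is familiar from coding with perfect
trees, as in Fischer and Friedman \cite{FF}. What is new here, as far as we know,
is Definition~\ref{forcing} and its analysis in Lemmas~\ref{thin} and~\ref{key}.

\section{Structure of the proof}

We fix $n\ge2$ and put $\kappa=\omega_1^L$ and $\Theta=\omega_2^L$. The phrase
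\emph{almost all} means all except for a set bounded in $\kappa$, and
$X\subseteq^*Y$ means that almost all elements of $X$ are in $Y$.

Sections~\ref{s:trees} and~\ref{s:local} contain routine material on trees and
fusion, which already gives (i). The forcing $\bP$ is defined in
Section~\ref{s:forcing}. Section~\ref{s:key} proves the decoding lemma, and
Section~\ref{s:model} deduces (ii) and (iii) from it.
Sections~\ref{s:aux}--\ref{s:final} prove (iv).

No lemma of \cite{Abr} or \cite{KL} is assumed. Besides the basic theory of
forcing, of stationary sets, and of $L$, we use three textbook results, stated
below as Facts~\ref{diamond}, \ref{hc} and~\ref{shoen}.

\section{Wide trees}\label{s:trees}

\textbf{We argue in $L$} in Sections~\ref{s:trees}--\ref{s:forcing}, except where
an extension is mentioned.

A \emph{string} is a finite subset of $\kappa$, and a \emph{path} is a subset of
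$\kappa$ of order type $\omega$. A path is \emph{cofinal} if its supremum is
$\kappa$; such paths exist only in extensions of $L$. We write $s\sq t$ if the
string $s$ is an initial segment of the string or path $t$. We write $s\we\xi$ for
$s\cup\{\xi\}$ when $s\subseteq\xi$. A \emph{tree} is a nonempty set of strings
closed under initial segments, and $\one$ is the tree of all strings. If $T$ is a
tree and $s\in T$, then:
\begin{itemize}
\item[--] $\suc_T(s)=\{\xi: s\we\xi\in T\}$, and $s$ is \emph{branching} if this
set has at least two elements;
\item[--] $\ell_T(s)$ is the number of branching proper initial segments of $s$;
\item[--] $T\res s=\{t\in T: t\sq s\text{ or }s\sq t\}$;
\item[--] $[T]$ is the set of paths whose finite initial segments are all in $T$.
\end{itemize}

\begin{definition}
A tree $T$ is \emph{wide} if every node has a branching extension in $T$, and
$\suc_T(s)$ is uncountable for every branching $s$. The shortest branching node is
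denoted by $\stem(T)$. The set of all wide trees is $\bW$.
\end{definition}

Let $T$ be wide. A path in $[T]$, in any extension of $L$, passes through
infinitely many branching nodes, since otherwise some node would have no branching
extension.

Suppose that an uncountable set $Y_s\subseteq\suc_T(s)$ is given for each branching
$s\in T$. To \emph{prune $T$ to the sets $Y_s$} is to keep only those $t\in T$ such
that $\xi\in Y_s$ whenever $s$ is branching and $s\we\xi\sq t$. The result is a wide
tree. Its branching nodes are the branching nodes $s$ of $T$ which were kept, and
their successor sets are the sets $Y_s$.

\section{Local forcing notions and continuous maps}\label{s:local}

\begin{definition}
Suppose that each string $s$ is assigned a family $\mathcal H_s$ of subsets of
$\kappa$, with $\suc_\one(s)\in\mathcal H_s$. Let $\bQ$ consist of all wide trees $T$
such that $\suc_T(s)\in\mathcal H_s$ for every branching $s\in T$. Any such set
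$\bQ$, ordered by inclusion, is called a \emph{local forcing}.
\end{definition}

For example, $\bW$ is local. In this section $\bQ$ is any local forcing. Clearly
$\one\in\bQ$, and $T\res s\in\bQ$ whenever $s\in T\in\bQ$.

If $G\subseteq\bQ$ is generic over $L$, put $x_G=\bigcup_{T\in G}\stem(T)$, and let
$\dot x$ be its name. Stronger conditions have longer or equal stems, and
arbitrarily large ordinals can be put into the stem. So $x_G$ is a cofinal path, and
$x_G\in[T]$ for all $T\in G$. Conversely, given $T\in\bQ$, each condition is either
a subtree of $T$ or has a restriction whose stem is not in $T$. Hence
\[
G=\{T\in\bQ:x_G\in[T]\},\qquad L[G]=L[x_G].
\]

\begin{lemma}[fusion]\label{fusion}
Let $T\in\bQ$, and let $D_{k\xi}\subseteq\bQ$ be open and dense below $T$ for all
$k<\omega$ and $\xi<\kappa$. There is $S\in\bQ$, $S\subseteq T$, such that
$S\res(s\we\xi)\in D_{k\xi}$ whenever $s\in S$ is branching, $k=\ell_S(s)$, and
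$\xi\in\suc_S(s)$.
\end{lemma}

\begin{proof}
Put $F_0=\{T\}$. For each $U\in F_k$, with stem $s$, and each $\xi\in\suc_U(s)$,
choose $U^\xi\in D_{k\xi}$ with $U^\xi\subseteq U\res(s\we\xi)$. Let $F_{k+1}$ consist
of all these $U^\xi$. Let $S$ be the set of initial segments of the stems of the
trees in $\bigcup_kF_k$.

The branching nodes $s\in S$ with $\ell_S(s)=k$ are exactly the stems of the trees
$U\in F_k$. For such $s$ and $U$ we have $\suc_S(s)=\suc_U(s)\in\mathcal H_s$ and
$S\res(s\we\xi)\subseteq U^\xi$. Thus $S\in\bQ$, and $S$ is as required.
\end{proof}

\begin{definition}
A \emph{code} is a map $c:\one\to\Theta^{<\omega}$ such that $s\sq t$ implies
$c(s)\subseteq c(t)$, and the sequence $c[y]=\bigcup_{s\sq y}c(s)$ is infinite for
every path $y$. It is a \emph{real code} if its values lie in $\omega^{<\omega}$.
\end{definition}

The requirement on $c[y]$ says that for each $k$ the tree of strings $s$ with
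$|c(s)|<k$ is well-founded, so it remains true in extensions of $L$. All codes and
trees belong to $L_\Theta=H_{\omega_2}$. By CH, so does the set of all paths.
Therefore being a code, a real code, or a wide tree is $\Delta_1$ over $L_\Theta$
with parameters.

\begin{lemma}\label{read}
Let $G\subseteq\bQ$ be generic over $L$. Every $z\in\Theta^\omega\cap L[G]$ equals
$c[x_G]$ for some code $c\in L$, which can be taken to be a real code if
$z\in\omega^\omega$. Moreover, $\omega_1^{L[G]}=\Theta$.
\end{lemma}

\begin{proof}
Let $T$ force that $\dot z\in\Theta^\omega$ (or that $\dot z\in\omega^\omega$). Apply
Lemma~\ref{fusion} with $D_{k\xi}$ the set of conditions deciding $\dot z(k)$. For
$t$ in the resulting tree $S$, the condition $S\res t$ decides $\dot z\res\ell_S(t)$;
let $c(t)$ be the value. For $t\we\xi\notin S$, let $c(t\we\xi)$ be $c(t)$ followed by
$0$. Then $c$ is a code and $S$ forces $\dot z=c[\dot x]$. The first claim follows by
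density.

The ordinals occurring in a code are bounded in $\Theta$, so $\Theta$ is uncountable
in $L[G]$. On the other hand, $\kappa=\sup x_G$ is countable in $L[G]$, and hence so
is every ordinal below $\Theta$.
\end{proof}

\section{Clubs and the forcing}\label{s:forcing}

\begin{fact}[Jensen; see {\cite[Chap.~13]{Jech}}]\label{diamond}
In $L$ there is a sequence of sets $d(\delta)\subseteq\delta$, $\delta<\kappa$,
definable over $L_\kappa$ without parameters, such that
$\{\delta:d(\delta)=A\cap\delta\}$ is stationary for every $A\subseteq\kappa$.
\end{fact}

We fix this sequence. We only use its guessing property for finite $A$: for every
string $s$, the set $\{\delta:d(\delta)=s\}$ is stationary.

\begin{definition}\label{levels}
An ordinal $\mu$ with $\kappa<\mu<\Theta$ is a \emph{level} if
\begin{itemize}
\item[--] $L_\mu$ satisfies ZFC without Power Set, together with ``every set has
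cardinality at most $\kappa$'', and
\item[--] $L_\mu\prec_{\Sigma_{n-2}}L_\Theta$ (this is automatic if $n=2$).
\end{itemize}
For a level $\mu$, let $C_\mu$ be the $<_L$-least club $C\subseteq\kappa$ such that
$C\subseteq^*E$ for every club $E\subseteq\kappa$ in $L_\mu$. For $\xi<\kappa$ put
\[
\fl\xi\mu=\sup\bigl(C_\mu\cap(\xi+1)\bigr).
\]
\end{definition}

Thus $\fl\xi\mu$ is the last point of $C_\mu$ not exceeding $\xi$, provided
$\xi\ge\min C_\mu$. The levels are unbounded in $\Theta$, since they include every
$\mu<\Theta$ with $L_\mu\prec L_\Theta$. Let $\mu^*$ denote the next level after
$\mu$.

The club $C_\mu$ exists because one can take a diagonal intersection of the clubs in
$L_\mu$. This can be done inside $L_{\mu^*}$, which is an initial segment of $<_L$.
Hence
\[
C_\mu\in L_{\mu^*},\qquad\text{and}\qquad
C_\mu\subseteq^*C_\lambda\ \text{ for all levels }\lambda\le\mu .
\]

\begin{definition}[the forcing]\label{forcing}
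Let $s$ be a string. A set $X\subseteq\kappa$ is \emph{$s$-large} if it is
uncountable and, for every level $\lambda$ with $X\notin L_\lambda$,
\[
d(\fl\xi\lambda)=s\quad\text{for almost all }\xi\in X .
\]
Let $\bP$ be the set of wide trees $T$ such that $\suc_T(s)$ is $s$-large for every
branching $s\in T$.
\end{definition}

Final segments of $\kappa$ belong to $L_\lambda$ for every level $\lambda$, so they
are $s$-large. Thus $\bP$ is a local forcing.

For $T\in\bP$, a branching node $s\in T$, and $\delta<\kappa$, let $\xi_T(s,\delta)$
be the least $\xi\ge\delta$ in $\suc_T(s)$. If $\mu$ is a level and $T\in L_\mu$, let
$T^\mu$ be the result of pruning $T$ to the sets
\[
Y_s=\{\xi_T(s,\delta):\delta\in C_\mu\text{ and }d(\delta)=s\}.
\]
These sets are uncountable by Fact~\ref{diamond}, and $T^\mu\in L_{\mu^*}$.

\begin{lemma}\label{thin}
Let $\mu$ be a level and $T\in\bP\cap L_\mu$.
\begin{enumerate}
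\item[\rm(a)] If $s\in T$ is branching and $\lambda\le\mu$ is a level, then
$d(\fl\xi\lambda)=s$ for almost all $\xi\in Y_s$.
\item[\rm(b)] Every wide tree $S\subseteq T^\mu$ with $S\in L_{\mu^*}$ belongs to $\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=\suc_T(s)$. If $X\notin L_\lambda$, the claim holds because
$Y_s\subseteq X$ and $X$ is $s$-large.

If $X\in L_\lambda$, then the limit points of $X$ form a club in $L_\lambda$. So
almost all points of $C_\lambda$ are limit points of $X$. Take a sufficiently large
$\delta\in C_\mu$ with $d(\delta)=s$, and let $\xi=\xi_T(s,\delta)$. Then
$\delta\in C_\lambda$. As $X\cap[\delta,\xi)=\varnothing$, the interval $(\delta,\xi]$
contains no limit point of $X$, and hence no point of $C_\lambda$. Therefore
$\fl\xi\lambda=\delta$ and $d(\fl\xi\lambda)=s$.

(b) Let $s$ be branching in $S$. The set $\suc_S(s)$ is an uncountable subset of
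$Y_s$ and belongs to $L_{\mu^*}$. So any level $\lambda$ with
$\suc_S(s)\notin L_\lambda$ satisfies $\lambda\le\mu$, and (a) applies.
\end{proof}

\begin{corollary}\label{dense}
Let $n\ge3$, and let $D\subseteq\bW$ be $\Sigma_{n-2}$ over $L_\Theta$ with
parameters. The trees in $\bP$ which either belong to $D$ or have no subtree in $D$
form a dense subset of $\bP$.
\end{corollary}

\begin{proof}
Given $T\in\bP$, take a level $\mu$ such that $L_\mu$ contains $T$ and the
parameters. By Lemma~\ref{thin}(b), $T^\mu\in\bP$. If $T^\mu$ has a subtree in $D$,
then it has one in $D\cap L_{\mu^*}$, since $L_{\mu^*}\prec_{\Sigma_{n-2}}L_\Theta$.
That subtree is in $\bP$, again by Lemma~\ref{thin}(b).
\end{proof}

\section{Key decoding lemma}\label{s:key}

In this section and the next, $G\subseteq\bP$ is generic over $L$ and $x=x_G$. The
sequence $d$, the levels, and the clubs $C_\mu$ are always those defined in $L$.

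\begin{lemma}\label{key}
For every cofinal path $y\in L[G]$ there is a level $\mu$ such that
\[
d(\fl\eta\mu)=x\cap\fl\eta\mu\quad\text{for almost all }\eta\in y .
\]
\end{lemma}

\begin{proof}
Let $T\in\bP$ force that $\dot y$ is a cofinal path. It suffices to find a stronger
condition which forces the conclusion.

\textbf{We argue in $L$.} Each set $\dot y\cap\xi$, $\xi<\kappa$, is forced to be
finite. By Lemma~\ref{fusion} we may therefore assume that $T\res(s\we\xi)$ decides
$\dot y\cap\xi$ for all branching $s\in T$ and all $\xi\in\suc_T(s)$. Put
\[
T(s,\gamma)=T\res\bigl(s\we\xi_T(s,\gamma)\bigr).
\]
As $\gamma\le\xi_T(s,\gamma)$, this condition decides $\dot y\cap\gamma$, and the value
is a finite subset of $\gamma$. By Fodor's lemma, for each branching $s$ there are a
string $r_s$ and a stationary set $A_s\subseteq\{\gamma:d(\gamma)=s\}$ such that
\[
T(s,\gamma)\Vdash\dot y\cap\gamma=r_s\qquad\text{for all }\gamma\in A_s .
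\]
Take a level $\mu$ such that $L_\mu$ contains $T$ and the map
$s\mapsto\langle r_s,A_s\rangle$. Let $S$ be the result of pruning $T$ to the
uncountable sets $\{\xi_T(s,\gamma):\gamma\in A_s\cap C_\mu\}$. Then
$S\subseteq T^\mu$ and $S\in L_{\mu^*}$, so $S\in\bP$ by Lemma~\ref{thin}(b).

Let $E$ be the set of all $\delta<\kappa$ such that $\stem(T)\subseteq\delta$ and, for
every branching node $s\subseteq\delta$ of $T$,
\begin{enumerate}
\item[(1)] $r_s\subseteq\delta$, and
\item[(2)] $\stem(T(s,\gamma))\subseteq\delta$ for all $\gamma<\delta$.
\end{enumerate}
This is a club in $L_\mu$, so $C_\mu\subseteq^*E$.

\textbf{We now argue in $L[G]$,} assuming that $S\in G$. Let $y$ be the value of
$\dot y$. For almost all $\eta\in y$, the ordinal $\delta=\fl\eta\mu$ lies in
$C_\mu\cap E$. Fix such an $\eta$. Let $s$ be the longest branching node of $T$ with
$s\sq x\cap\delta$; it exists because $\stem(T)\subseteq\delta$. Since $x\in[S]$, the
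element of $x$ which follows $s$ is $\xi_T(s,\gamma)$ for some
$\gamma\in A_s\cap C_\mu$. In particular, $T(s,\gamma)\in G$. We claim that
$\gamma=\delta$.

If $\gamma<\delta$, then by (2) the stem of $T(s,\gamma)$ is an initial segment of
$x\cap\delta$. It is a branching node of $T$ longer than $s$, contrary to the choice
of $s$.

If $\gamma>\delta$, then $\gamma>\eta$, because $\gamma\in C_\mu$ and
$\delta=\fl\eta\mu$. By (1), $\eta\in y\cap\gamma=r_s\subseteq\delta$, contrary to
$\delta\le\eta$.

Thus $\delta=\gamma\in A_s$, and so $d(\delta)=s$. Finally, $s=x\cap\delta$, since
$s\subseteq\delta$ and the next element of $x$ is $\xi_T(s,\delta)\ge\delta$.
\end{proof}

\section{The model}\label{s:model}

\begin{corollary}[minimality]\label{min}
If $b:\omega\to\kappa$ is a cofinal map in $L[G]$, then $x\in L[b]$.
\end{corollary}

\begin{proof}
The values of $b$ which exceed all earlier values form a cofinal path $y\in L[b]$. By
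Lemma~\ref{key} there are a level $\mu$ and an ordinal $\beta<\kappa$ such that
$x=\bigcup\{d(\fl\eta\mu):\eta\in y,\ \eta>\beta\}$.
\end{proof}

\begin{corollary}[uniqueness]\label{unique}
In $L[G]$, $x$ is the only cofinal path $y$ such that
\begin{equation}\tag{$*$}
\text{for every level }\lambda,\quad
d(\fl\eta\lambda)=y\cap\fl\eta\lambda\ \text{ for infinitely many }\eta\in y .
\end{equation}
\end{corollary}

\begin{proof}
To see that $x$ satisfies $(*)$, fix a level $\lambda$, an ordinal $\beta<\kappa$, and
a condition $T$ with stem $s$. Lemma~\ref{thin}(a), applied with any level
$\mu\ge\lambda$ such that $T\in L_\mu$, gives $\xi\in\suc_T(s)$ with $\xi>\beta$ and
$d(\fl\xi\lambda)=s$. Then $s\subseteq\fl\xi\lambda\le\xi$. So $T\res(s\we\xi)$ forces
that $\xi\in\dot x$ and $\dot x\cap\fl\xi\lambda=s=d(\fl\xi\lambda)$. Now use density.

Conversely, let a cofinal path $y$ satisfy $(*)$, and take $\mu$ from
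Lemma~\ref{key}. By $(*)$ with $\lambda=\mu$, we have
$y\cap\delta=d(\delta)=x\cap\delta$ for unboundedly many $\delta<\kappa$. Hence $y=x$.
\end{proof}

It remains to compute the complexity of this description. As usual, $\HC$ is the set
of hereditarily countable sets.

\begin{fact}[see {\cite[Chap.~25]{Jech}}]\label{hc}
For $m\ge1$, a set of reals is lightface $\varPi^1_{m+1}$ if and only if it is $\Pi_m$
over $\HC$ without parameters.
\end{fact}

\begin{lemma}\label{defx}
In $L[G]$, the set $\{x\}$ is $\Pi_{n-1}$ over $\HC$ without parameters.
\end{lemma}

\begin{proof}
First work over $L_\Theta$, with $\kappa$ as the only parameter. The first clause in
the definition of a level is $\Delta_1$. If $n\ge3$, the second clause is $\Pi_{n-2}$:
it says that every $\Sigma_{n-2}$ sentence with parameters in $L_\mu$ which is true in
$L_\Theta$ is true in $L_\mu$, and truth for $\Sigma_{n-2}$ sentences is
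$\Sigma_{n-2}$. The relation $C=C_\mu$ is $\Sigma_1$, since it can be checked in any
$L_\alpha$, $\alpha$ limit, which contains $C$ and $L_\mu$. So the set
$\mathcal C=\{C_\mu:\mu\text{ is a level}\}$ is $\Sigma_{n-1}$.

In $L[G]$ we have $\omega_1=\Theta$, so $L_\Theta$ is the class of constructible sets
of $\HC$. This class is $\Sigma_1$ without parameters. Relativizing quantifiers to it,
we get a $\Sigma_{n-1}$ formula $\sigma$ such that
$\mathcal C=\{C:\HC\models\sigma(C,\kappa)\}$.

Next, the statement $\gamma=\kappa$ is $\Pi_1$ over $\HC$ without parameters. It says
that $\gamma$ is an infinite ordinal, that $L_\gamma$ satisfies ``every ordinal is
countable'', and that no $L_\alpha$ contains a map of $\omega$ onto $\gamma$.

By Corollary~\ref{unique}, $y=x$ if and only if $y$ is a set of ordinals of type
$\omega$, $\sup y=\kappa$, and
\[
\forall C\,\bigl(\sigma(C,\sup y)\to\theta(C,y)\bigr).
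\]
Here $\theta(C,y)$ says that, for infinitely many $\eta\in y$, the ordinal
$\delta=\sup(C\cap(\eta+1))$ satisfies $d(\delta)=y\cap\delta$, with $d$ computed in
$L_{\sup y}$. As $\theta$ is $\Delta_1$, the whole description is $\Pi_{n-1}$.
\end{proof}

\begin{corollary}\label{real}
There is a real $a$ such that $L[a]=L[G]$ and $\{a\}$ is lightface $\varPi^1_n$ in
$L[G]$.
\end{corollary}

\begin{proof}
Identify each real $r$ recursively with a sequence of reals $(r)_k$, $k<\omega$. Let
$\mathrm{WO}$ be the $\varPi^1_1$ set of reals coding well-orderings, and let $|w|$ be
the order type coded by $w\in\mathrm{WO}$. For $\xi<\kappa$, let $w_\xi$ be the
$<_L$-least $w\in\mathrm{WO}$ with $|w|=\xi$. The map $\xi\mapsto w_\xi$ is definable
over $L_\kappa$. Write $y(k)$ for the $k$th element of a path $y$, and define $a$ by
$(a)_k=w_{x(k)}$. Clearly $L[a]=L[x]=L[G]$.

A real $r$ equals $a$ if and only if all $(r)_k$ are in $\mathrm{WO}$ and, for every
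$y$,
\[
y=\{|(r)_k|:k<\omega\}\ \to\ \bigl(y=x\ \wedge\ \forall k\ (r)_k=w_{y(k)}\bigr),
\]
where $w_{y(k)}$ is computed in $L_{\sup y}$. Over $\HC$, the premise is $\Sigma_1$,
the clause $y=x$ is $\Pi_{n-1}$ by Lemma~\ref{defx}, and the last clause is $\Delta_1$.
So $\{a\}$ is $\Pi_{n-1}$ without parameters, and Fact~\ref{hc} applies.
\end{proof}

\section{Auxiliary forcing relation}\label{s:aux}

We turn to (iv). The relation defined in this section will describe $\varSigma^1_n$
truth in both $\bP$-generic and $\bW$-generic extensions. It starts from Shoenfield's
tree.

\begin{fact}[Shoenfield; see {\cite[Chap.~25]{Jech}}]\label{shoen}
For every $\varSigma^1_2$ formula $\varphi(p_1,\dots,p_l)$ there is a set
$R\subseteq\Theta^{<\omega}\times(\omega^{<\omega})^l$, $\Delta_1$ over $L_\Theta$, such
that in every generic extension of $L$ with $\omega_1\le\Theta$, for all reals
$p_1,\dots,p_l$,
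\[
\varphi(p_1,\dots,p_l)\iff\exists z\in\Theta^\omega\ \forall m\
\langle z\res m,p_1\res m,\dots,p_l\res m\rangle\in R .
\]
\end{fact}

Recall that $z$ lists a witness for the outer quantifier of $\varphi$ together with a
rank function for the associated tree on $\omega$. Membership in $R$ is decided by
finitely many comparisons of ordinals and a recursive test.

For $k\ge2$, we write $\varSigma^1_{k+1}$ formulas as
$\exists q\,\neg\psi(q,\vec p\,)$ with $\psi$ in $\varSigma^1_k$.

\begin{definition}[in $L$]\label{forc}
Let $T\in\bW$, and let $\vec c=\langle c_1,\dots,c_l\rangle$ be real codes.
\begin{enumerate}
\item[(A)] Let $\varphi$ be $\varSigma^1_2$, with $R$ as in Fact~\ref{shoen}. Then
$T\forc\varphi(\vec c\,)$ if there is a code $e$ such that
\[
\langle e(s)\res m,c_1(s)\res m,\dots,c_l(s)\res m\rangle\in R
\]
whenever $s\in T$ and $e(s),c_1(s),\dots,c_l(s)$ all have length at least $m$.
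\item[(B)] Let $\varphi$ be $\exists q\,\neg\psi(q,\vec p\,)$, where $\psi$ is
$\varSigma^1_k$ and $k\ge2$. Then $T\forc\varphi(\vec c\,)$ if there is a real code $c$
such that no wide tree $S\subseteq T$ satisfies $S\forc\psi(c,\vec c\,)$.
\end{enumerate}
\end{definition}

\begin{lemma}[in $L$]\label{complexity}
If $\varphi$ is $\varSigma^1_k$, $k\ge2$, then the relation $T\forc\varphi(\vec c\,)$
is $\Sigma_{k-1}$ over $L_\Theta$ with parameters. It passes from $T$ to the wide
subtrees of $T$.
\end{lemma}

\begin{proof}
Clause (A) consists of an existential quantifier and then bounded quantifiers in front
of a $\Delta_1$ relation, so it is $\Sigma_1$. Clause (B) puts an existential
quantifier in front of a $\Pi_{k-1}$ relation, so it is $\Sigma_k$. In both clauses, a
witness for $T$ is a witness for each wide subtree.
\end{proof}

\section{Forcing and truth}\label{s:truth}

\begin{theorem}\label{truth}
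Let $\bQ$ be $\bP$ or $\bW$, let $G\subseteq\bQ$ be generic over $L$, and let $x=x_G$.
If $\varphi$ is $\varSigma^1_k$, $2\le k\le n$, and $\vec c\in L$ is a tuple of real
codes, then
\[
L[G]\models\varphi(\vec c\,[x])\iff\exists T\in G\ \bigl(T\forc\varphi(\vec c\,)\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{The case $k=2$.} Fact~\ref{shoen} applies in $L[G]$ by Lemma~\ref{read}. If
$T\in G$ and $e$ witnesses (A), then $z=e[x]$ witnesses $\varphi(\vec c\,[x])$, because
$x\in[T]$.

Conversely, suppose that $z\in\Theta^\omega$ witnesses $\varphi(\vec c\,[x])$. By
Lemma~\ref{read}, $z=e[x]$ for a code $e\in L$. Some $T\in G$ forces that
$\langle e[\dot x]\res m,c_1[\dot x]\res m,\dots,c_l[\dot x]\res m\rangle\in R$ for all
$m$. For each $s\in T$, the condition $T\res s$ forces $s\sq\dot x$. Hence $T$ and $e$
satisfy (A).

\textbf{The step from $k$ to $k+1\le n$.} Let $\varphi$ be
$\exists q\,\neg\psi(q,\vec p\,)$. For a real code $c\in L$ put
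$D_c=\{S\in\bW:S\forc\psi(c,\vec c\,)\}$. By the inductive hypothesis,
$\psi(c[x],\vec c\,[x])$ holds if and only if $G$ meets $D_c$.

We claim that $G$ misses $D_c$ if and only if some $T\in G$ has no subtree in $D_c$.
If there is such a $T$, then $G$ misses $D_c$, since $G$ is a filter and $D_c$ is
closed under wide subtrees. For the converse it suffices to know that the conditions
which either lie in $D_c$ or have no subtree in $D_c$ are dense in $\bQ$. This is
trivial for $\bW$. For $\bP$ it is Corollary~\ref{dense}, because $D_c$ is
$\Sigma_{k-1}$ and $k-1\le n-2$.

By Lemma~\ref{read}, every real of $L[G]$ has the form $c[x]$. So
$\varphi(\vec c\,[x])$ holds if and only if there are $c$ and $T\in G$ such that $T$ has
no subtree in $D_c$. This is clause (B).
\end{proof}

\section{The final argument}\label{s:final}

We need the homogeneity of $\bW$ in the following form.

\begin{lemma}[in $L$]\label{homog}
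Let $\chi(q)$ be a formula with parameters in $L$, let $c$ be a real code, and suppose
that $S\Vdash_\bW\chi(c[\dot x])$. Then there is a real code $c'$ such that
$\one\Vdash_\bW\chi(c'[\dot x])$.
\end{lemma}

\begin{proof}
Under $\sq$, both $\one$ and the set of branching nodes of $S$ are rooted trees of
height $\omega$ in which every node has $\aleph_1$ immediate successors. Let $h$ be an
isomorphism of the first onto the second, and put $c'=c\circ h$. This is a real code.

Send each $U\in\bW$ to the set of initial segments of the nodes $h(t)$, $t\in U$. This
is an isomorphism of $\bW$ onto the set of wide subtrees of $S$, with inverse
$S'\mapsto h^{-1}[S']$. So any $\bW$-generic $H$ gives a $\bW$-generic $H'$ with
$S\in H'$, $L[H']=L[H]$, and $x_{H'}=\bigcup_{t\sq x_H}h(t)$. Then
$c'[x_H]=c[x_{H'}]$, and this real satisfies $\chi$ in $L[H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
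Let $G\subseteq\bP$ be generic over $L$, and take $a$ from Corollary~\ref{real}, so that
$L[a]=L[x_G]=L[G]$. Items (i), (ii) and (iii) follow from Lemma~\ref{read},
Corollary~\ref{min} and Corollary~\ref{real}, respectively.

For $n=2$, item (iv) is Shoenfield's theorem. So let $n\ge3$, and let $\varphi(p)$ be a
$\varSigma^1_n$ formula $\exists q\,\neg\psi(q,p)$. We show that, for every real
$p\in L$,
\begin{equation}\tag{$\dagger$}
L[G]\models\varphi(p)\iff\exists S\in\bW\ \bigl(S\Vdash_\bW\varphi(p)\bigr).
\end{equation}
Let $c_p$ be the real code $s\mapsto p\res|s|$, so that $c_p[y]=p$ for every path $y$.

If $\varphi(p)$ holds in $L[G]$, then by Theorem~\ref{truth} for $\bP$ there is a tree
$S$ with $S\forc\varphi(c_p)$. By the same theorem for $\bW$, we have
$S\Vdash_\bW\varphi(p)$.

Conversely, suppose that some condition in $\bW$ forces $\varphi(p)$. By
Lemma~\ref{read} there are $S\in\bW$ and a real code $c$ with
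$S\Vdash_\bW\neg\psi(c[\dot x],p)$. By Lemma~\ref{homog} we may assume that $S=\one$.
Theorem~\ref{truth} for $\bW$ now shows that no wide tree $T$ satisfies
$T\forc\psi(c,c_p)$. Hence $\one\forc\varphi(c_p)$ by (B). Since $\one\in G$,
Theorem~\ref{truth} for $\bP$ gives $L[G]\models\varphi(p)$.

The right-hand side of $(\dagger)$ is evaluated in $L$. Identifying integers with
constant reals, we conclude that every subset of $\omega$ which is $\varSigma^1_n$ in
$L[G]$ belongs to $L$.
\end{proof}

Since $(\dagger)$ holds for all constructible reals $p$, item (iv) remains true for
$\varSigma^1_n$ definitions with constructible real parameters.

\section{A problem}

Kanovei and Lyubetsky \cite{KL} ask for similar definability results for the cofinal
$\omega$-sequence which Namba forcing adds to $\omega_2$. Definition~\ref{forcing} has
an obvious analogue with $\kappa=\omega_2^L$, where successor sets have size $\kappa$.
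Does that forcing give such results? We do not address this here. Our complexity
calculations use the fact that $\kappa$ becomes countable while its successor is
preserved, and they would have to be replaced.

\end{document}
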